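\documentclass[12pt]{article}
\usepackage{amsmath,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{note}[lemma]{Note}}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cK}{{\cal K}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\tr}{{\rm tr}\,}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{THE SPECTRUM OF THE\\ NON-SELF-ADJOINT ANDERSON MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
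We obtain a formula for the almost sure spectrum of the
non-self-adjoint Anderson model on $l^2(\Z^d)$, valid for every
real single site distribution of compact support. If $d\geq 2$ the
formula is in closed form, and the norm of the resolvent equals the
reciprocal of the distance to the spectrum. If $d=1$ the spectrum
is a union of filled ellipses, from which one removes a sublevel set
of the joint spectral radius of two $2\times 2$ matrices. We find
this set in closed form for weak disorder, characterize the disorder
at which it disappears, and show that it may have arbitrarily many
components. Of two conjectures of Davies, one is true and the other
fails for every value of the asymmetry parameter.
\vskip 0.1in
AMS subject classifications: 47A10, 47B80, 47B36, 15A60, 60H25.
\par
keywords: Anderson model, Hatano-Nelson model, spectrum,
pseudospectrum, pseudo-ergodic operator, joint spectral radius.
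\end{abstract}

\section{Introduction}

The operator
\begin{equation}
Hf_n=\rme^{-g}f_{n-1}+\rme^gf_{n+1}+V_nf_n,\label{one}
\end{equation}
in which $g>0$ and the $V_n$ are independent random variables whose
common law has compact support $M\subseteq\R$, was introduced by
Hatano and Nelson \cite{HN}. Its eigenvalues on a long ring
accumulate on curves \cite{GK}, but Davies \cite{D1} discovered that
its spectrum on $l^2(\Z)$ is much larger. He proved that
\[
E+M\subseteq\Spec(H)\subseteq\conv(E)+\conv(M),
\]
where $E$ is the ellipse obtained when $V=0$. The two bounds agree
if $M=[-B,B]$ and $B\geq 2\cosh g$. He asked for a precise formula
for the spectrum, and for the range of $g,B$ for which it has a
hole. In \cite[Section 3]{D2} he made two conjectures.
\begin{itemize}
\item[(C1)] If $M=\{\pm B\}$ and $B>2\cosh g$ then
$\Spec(H)=\conv(E)+M$.
\item[(C2)] If $M=[-B,B]$ and $B\geq 2\sinh g$ then $\Spec(H)$ is
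convex.
\end{itemize}
In higher dimensions he found the spectrum when the hopping is
asymmetric in one direction only and $M$ is an interval long enough
for the analogous bounds to agree.

The closest later work is that of Martinez \cite{Mar}, who used
higher order numerical ranges to improve the bounds in one
dimension, and determined the spectrum in many cases. We have not
been able to consult the full text of that paper, and claim no
priority for particular one-dimensional cases which it may contain,
including cases of (C1) and (C2). For general tridiagonal random
operators the numerical range is known \cite{Hag}, and upper and
lower bounds on the spectrum are given in \cite{CWL}. Exact formulae
exist for bidiagonal random operators \cite{TCE}, and for
(\ref{one}) with a strictly ergodic potential \cite{WWYZ}.

In this paper we treat every dimension, every asymmetry and every
compact $M\subseteq\R$. After some preparation in Section 2, we
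prove in Section 3 that
\[
\Spec(H)=(C+M)\setminus\Gamma
\]
almost surely. Here $C$ is the convex hull of the spectrum for
$V=0$, and $\Gamma$ is a sublevel set of a joint spectral radius
which depends on $M$ only through its two extreme points, say
$\pm B$. This proves (C1).

The remaining sections evaluate $\Gamma$. For $d=1$ we show in
Section 4 that its real points are decided by one explicit family of
periodic potentials, and that for weak disorder all of $\Gamma$ is
given by three inequalities. In Section 5 we show that there is a
hole precisely when $B$ is less than a critical value $B_c(g)$. This
always exceeds $2\sinh g$, so (C2) is false for every $g$. Moreover
$B_c(g)\sim\pi g$ as $g\to0$, while
\[
B_c(g)=\sinh 2g\,\Bigl(\sqrt{1+\cosh^2g}-\sinh g\Bigr)
+O\bigl(\exp(-\rme^{2g})\bigr)
\]
as $g\to\infty$. We also prove that the number of holes is
unbounded, so no fixed finite list of periodic potentials can
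describe $\Gamma$ for all $g,B$. None of these complications occurs
if $d\geq2$. In Section 6 we obtain the spectrum and all of the
pseudospectra in closed form in that case, with no restriction on
the parameters. Section 7 states what remains open.

\section{The Theoretical Context}

We consider $H=A+V$ on $l^2(\Z^d)$, where
\[
(Af)(n)=\sum_{j=1}^d\bigl\{\rme^{-g_j}f(n-e_j)+\rme^{g_j}f(n+e_j)\bigr\}.
\]
By the symmetries of the lattice we may suppose that
$g_1\geq\dots\geq g_d\geq0$, and we assume that $g=g_1>0$. After
adding a constant to $V$ we have $\min M=-B$ and $\max M=B$, and we
exclude the trivial case $B=0$. With probability one $V$ takes its
values in $M$ and is pseudo-ergodic \cite{D2}: on every finite set,
every $M$-valued function is a uniform limit of translates of $V$.
All of our results hold for every such $V$, and we usually omit the
words `almost surely'. We always write $\lam=x+iy$ with $x,y$ real.

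The operator $A$ is normal, and its spectrum is
\[
S=E_1+\dots+E_d,\qquad
E_j=\{\rme^{g_j+i\theta}+\rme^{-g_j-i\theta}:\theta\in\R\}.
\]
Let $I$ be the open region enclosed by $E=E_1$, and let
$S'=E_2+\dots+E_d$, with $S'=\{0\}$ if $d=1$. We define
\[
C=\conv(S),\qquad G=\{z\in\C:z-S'\subseteq I\}.
\]
The support function of $E_j$ is
\[
h_j(\theta)=\max_{z\in E_j}\Re(\rme^{i\theta}z)
=|\rme^{g_j+i\theta}+\rme^{-g_j-i\theta}|
=2(\cosh^2g_j-\sin^2\theta)^{1/2}.
\]
Hence that of $C$ is $h=h_1+\dots+h_d$, and
\begin{equation}
G=\Bigl\{z:\Re(\rme^{i\theta}z)<h_1(\theta)-\sum_{j\geq2}h_j(\theta)
\mbox{ for all }\theta\Bigr\}.\label{G}
\end{equation}
Both $C$ and $G$ are convex and symmetric about the two axes, and
$G$ is open. Our first two lemmas are essentially taken from
\cite{D1,D2}.

\begin{lemma}\label{limit}
If $\lam\notin\Spec(H)$ then there is $c>0$ such that
$\|(A+W-\lam)f\|\geq c\|f\|$ for all $f\in l^2(\Z^d)$ and all
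$W:\Z^d\to M$. In particular $S+M\subseteq\Spec(H)$.
\end{lemma}

\Proof The bound holds with $c=\|(H-\lam)^{-1}\|^{-1}$ for every
translate of $V$. By pseudo-ergodicity it holds for $W$ if $f$ has
finite support, and hence for all $f$. For the last statement take
$W$ constant, so that $A+W$ is normal.

\begin{lemma}\label{disc}
If $c\in\C$, $D>0$ and $|\lam\pm B-c|\leq\dist(c,S)-D$ for both
signs, then $\lam\notin\Spec(H)$ and $\|(H-\lam)^{-1}\|\leq 1/D$.
\end{lemma}

\Proof We have $\|(A-c)^{-1}\|=\dist(c,S)^{-1}$ and
$\|V+c-\lam\|\leq\dist(c,S)-D$, so we may sum the perturbation
series.

\begin{lemma}\label{geom}
One has $C\setminus S=G$. In particular $\partial C\subseteq S$.
\end{lemma}

\Proof It is clear that $G\subseteq C\setminus S$. We prove the
converse by induction on $d$, allowing $g_1=0$, in which case $I$ is
empty. The case $d=1$ is trivial. Let $z\notin S\cup G$. The
connected set $z-S'$ misses $E$ and is not contained in $I$, so it
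misses $\conv(E)$. Equivalently the connected set $z-\conv(E)$
misses $S'$. By induction $\C\setminus S'$ is the disjoint union of
$\C\setminus\conv(S')$ and an open set contained in a translate of
the interior of $E_2$. The latter is too narrow to contain
$z-\conv(E)$, because $g_2\leq g_1$. Therefore $z-\conv(E)$ misses
$\conv(S')$, which means that $z\notin C$.

\section{A Formula for the Spectrum}

We first remove the convex hull of $M$ from the upper bound of
\cite{D1}. The method is to multiply $H-\lam$ by a unitary operator
which depends on the potential, before taking the numerical range.

\begin{theorem}\label{outer}
If $\lam\notin C+M$ then $\lam\notin\Spec(H)$ and
\[
\|(H-\lam)^{-1}\|^{-1}=\dist(\lam,C+M)=\dist(\lam,\Spec(H)).
\]
\end{theorem}

\Proof Put $\delta=\dist(x,M)$ and $D=\dist(\lam,C+M)>0$. The
function $t\mapsto\dist(t-iy,C)$ is even and convex on $\R$, so
\[
D=\dist(\delta-iy,C)=\max_\theta\{\delta\cos\theta+y\sin\theta-h(\theta)\}.
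\]
Since $h$ depends only on $\sin^2\theta$, the maximum is attained at
some $\theta$ with $\cos\theta\geq0$. Let $\Omega$ be multiplication
by
\[
\omega_n=\begin{cases}\rme^{i\theta}&\mbox{if }V_n\geq x,\\
-\rme^{-i\theta}&\mbox{if }V_n<x.\end{cases}
\]
Then
\[
\Re\{\omega_n(V_n-\lam)\}=|V_n-x|\cos\theta+y\sin\theta\geq D+h(\theta).
\]
Also
\[
\Re\langle\Omega Af,f\rangle=\sum_{j,n}\Re\bigl\{
(\omega_n\rme^{g_j}+\overline{\omega}_{n+e_j}\rme^{-g_j})
f(n+e_j)\overline{f(n)}\bigr\}.
\]
The coefficient in round brackets has modulus $h_j(\theta)$ if
$\omega_n=\omega_{n+e_j}$, and modulus $2\sinh g_j\leq h_j(\theta)$
otherwise. The sum is therefore at least $-h(\theta)\|f\|^2$, and
\[
\Re\langle\Omega(H-\lam)f,f\rangle\geq D\|f\|^2.
\]
Hence $H-\lam$ is invertible with $\|(H-\lam)^{-1}\|\leq1/D$. On the
other hand $\partial C+M\subseteq\Spec(H)$ by Lemmas \ref{limit} and
\ref{geom}, so
$\|(H-\lam)^{-1}\|^{-1}\leq\dist(\lam,\Spec(H))\leq D$.

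\medskip
We next decide which points of $C+M$ lie in the spectrum. Write
$l^2(\Z^d)=l^2(\Z,\cK)$ with $\cK=l^2(\Z^{d-1})$, and let $A'$ be
the operator on $\cK$ formed from the terms $j\geq2$ of $A$. If
$d=1$ then $\cK=\C$ and $A'=0$. For a bounded potential $W$ on
$\Z^{d-1}$ put
\[
T_W=\begin{pmatrix}\lam-A'-W&-1\\1&0\end{pmatrix},
\]
and define
\begin{equation}
\rho(\lam)=\lim_{n\to\infty}\sup\|T_{W_n}\cdots T_{W_1}\|^{1/n},
\qquad\Gamma=\{\lam:\rho(\lam)<\rme^g\},\label{rho}
\end{equation}
the supremum being over all $W_1,\dots,W_n$ with values in
$\{\pm B\}$. By submultiplicativity the limit is an infimum, so
$\rho$ is upper semicontinuous in $(\lam,B)$ and $\Gamma$ is open.
Every $W$ with values in $[-B,B]$ is a uniform limit of convex
combinations of potentials with values in $\{\pm B\}$. The supremum
is therefore unchanged if we admit all such $W$, and $\rho$ is a
non-decreasing function of $B$.

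We write $\rad$ for the spectral radius. If $v$ is a constant then,
by Fourier analysis, $\Spec(T_v)$ consists of those $\mu$ for which
$\mu+\mu^{-1}\in\lam-v-S'$. Hence
\begin{equation}
\rad(T_v)<\rme^g\quad\mbox{if and only if}\quad\lam\in G+v,\label{const}
\end{equation}
and in particular
\begin{equation}
\Gamma\subseteq(G+B)\cap(G-B)\subseteq C+M.\label{lens}
\end{equation}

\begin{theorem}\label{main}
For every $d\geq1$ and every compact $M\subseteq\R$, almost surely
\[
\Spec(H)=(C+M)\setminus\Gamma .
\]
\end{theorem}

\Proof Let $W$ be a potential on $\Z^d$ with layers $W_n$, and put
$\xi_n=(f_n,\rme^{-g}f_{n-1})$. The equation $(A+W-\lam)f=\phi$ is
equivalent to
\begin{equation}
\xi_{n+1}=\rme^{-g}T_{W_n}\xi_n+(\rme^{-g}\phi_n,0).\label{rec}
\end{equation}
Suppose that $\lam\in\Gamma$ and take $W=V$. Products of $k$ factors
$\rme^{-g}T_{V_n}$ are uniformly exponentially small in $k$. Thus
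(\ref{rec}) has no non-zero bounded solution if $\phi=0$, and for
every $\phi\in l^2$ it has the $l^2$ solution
\[
\xi_{n+1}=\sum_{m\leq n}\rme^{-(n-m)g}T_{V_n}\cdots T_{V_{m+1}}
(\rme^{-g}\phi_m,0).
\]
Hence $\lam\notin\Spec(H)$.

By Theorem \ref{outer} it remains to prove that if $v\in M$ and
$\lam\in(C+v)\setminus\Spec(H)$ then $\lam\in\Gamma$. Lemmas
\ref{limit} and \ref{geom} imply that $\lam\in G+v$, so
$\rad(T_v)<\rme^g$ by (\ref{const}). Take any $W_1,\dots,W_N$ with
values in $\{\pm B\}$, and let $W_n=v$ for all other $n$. Given
$\xi_1$, define $f_n$ for $n\geq0$ by solving (\ref{rec}) with
$\phi_n=0$ for $n\geq1$, and put $f_n=0$ for $n<0$. Then
$f\in l^2$. Moreover $(A+W-\lam)f$ is supported in the layers
$n=-1,0$, and its norm is at most a constant times $\|\xi_1\|$.
Lemma \ref{limit} yields
\[
\sum_{n\geq1}\|\xi_n\|^2\leq a\|\xi_1\|^2
\]
with $a$ independent of $N$, $W$ and $\xi_1$. We finish by an
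argument of Datko \cite{Dat}. Starting at $m$ instead of $1$ gives
$\|\xi_{N+1}\|^2\leq a\|\xi_m\|^2$ for $1\leq m\leq N$, and summing
over $m$ gives $N\|\xi_{N+1}\|^2\leq a^2\|\xi_1\|^2$. Thus
\[
\sup\|\rme^{-Ng}T_{W_N}\cdots T_{W_1}\|\leq aN^{-1/2}.
\]
This is less than $1$ for large $N$, so $\rho(\lam)<\rme^g$.

\begin{note}
The complement of $C+M$ is connected, so the holes in the spectrum
are exactly the components of $\Gamma$. If $d=1$ and
$B\geq2\cosh g$ then $\Gamma$ is empty by (\ref{lens}), and (C1)
follows. Joining two different potentials to produce spectrum is an
idea of \cite{D1,D2}; the proof above shows that it misses nothing.
\end{note}

\section{The Holes in One Dimension}

In this section and the next $d=1$, so $G=I$ and $\rho(\lam)$ is the
joint spectral radius of the two matrices $T(\lam\pm B)$, where
\[
T(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix}.
\]
For a word $s=(s_1,\dots,s_q)$ in the letters $\pm1$ we put
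\[
T_s=T(\lam+Bs_q)\cdots T(\lam+Bs_1),\qquad\rho_s(\lam)=\rad(T_s)^{1/q}.
\]
Since $\det T_s=1$ we have $1\leq\rho_s\leq\rho$ and
\begin{equation}
|\tr T_s|\leq2\cosh(q\log\rho).\label{trace}
\end{equation}
The set $I_s=\{\lam:\rho_s(\lam)<\rme^g\}$ contains $\Gamma$. It
consists of the points at which the polynomial $\tr T_s$ lies inside
the ellipse $\{2\cosh(qg+i\theta):\theta\in\R\}$.

We use two standard facts. The theorem of Berger and Wang \cite{BW}
states that $\rho=\sup_s\rho_s$. Barabanov's theorem \cite{Bar,Wir}
states that if a finite set of real or complex matrices has no common
non-trivial invariant subspace and has joint spectral radius $\rho$,
then there is a norm $N$ such that
\begin{equation}
\rho N(u)=\max_TN(Tu)\label{bar}
\end{equation}
for all $u$. It applies here, because the only lines invariant under
$T(\lam+B)-T(\lam-B)$ are the coordinate axes, and neither is
invariant under $T(t)$.

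\begin{lemma}\label{vert}
One has $\rho(\lam)=\rho(\overline\lam)=\rho(-\lam)$, and
$\rho(x+iy)$ is a non-decreasing function of $|y|$. The holes are
therefore in one-to-one correspondence with the components of
$\Gamma\cap\R$.
\end{lemma}

\Proof For the symmetries take complex conjugates, or conjugate by
${\rm diag}(1,-1)$. Each non-constant entry of $T_s$ is, up to sign,
the characteristic polynomial of a real symmetric tridiagonal
matrix. Its zeros are real, so its modulus increases with $|y|$.

\medskip
We call a word of length $q$ {\em rectangular} if there are integers
$m$, prime to $q$, and $0\leq j\leq q$ such that
\[
s_n=+1\quad\mbox{if and only if}\quad nm\bmod q\in\{0,1,\dots,j-1\}.
\]
The use of a Barabanov norm to define a circle map in the next proof
follows Kozyakin \cite{Koz}, who studied other pairs of matrices.

\begin{theorem}\label{rect}
If $x$ is real then
$\rho(x)=\sup\{\rho_s(x):s\mbox{ is rectangular}\}$.
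\end{theorem}

\Proof Let $N$ be a norm on $\R^2$ satisfying (\ref{bar}). Label the
line through $(u_1,u_2)$ by $\sigma=-u_2/u_1$, a point of the circle
$\R\cup\{\infty\}$. If $u_1\neq0$ then $T(t)u=u_1(\sigma+t,1)$. Since
$t\mapsto N(t,1)$ is convex and tends to $\infty$ as
$|t|\to\infty$, the function
\[
N(\sigma+x+B,1)-N(\sigma+x-B,1)
\]
is non-decreasing in $\sigma$ and vanishes at some $\sigma_*$. Put
$s(\sigma)=+1$ on the arc $[\sigma_*,\infty]$ and $s(\sigma)=-1$
elsewhere. Then $T(x+Bs(\sigma))$ attains the maximum in
(\ref{bar}); for $\sigma=\infty$ both matrices do. The induced map
of the circle is
\[
F(\sigma)=-1/(\sigma+x+Bs(\sigma)).
\]
It is injective and preserves cyclic order, because
$\sigma+Bs(\sigma)$ is strictly increasing on $\R$.

Start from a vector $u^{(0)}$ with $N(u^{(0)})=1$, and put
\[
u^{(n+1)}=\rho^{-1}T(x+Bs(\sigma_n))u^{(n)},
\]
where $\sigma_n$ is the label of $u^{(n)}$. Then $N(u^{(n)})=1$ and
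$\sigma_{n+1}=F(\sigma_n)$. Given $\eps>0$, let $l$ be the first
index for which $\sigma_l$ is within angular distance $\eps$ of an
earlier point, and let $\sigma_k$ be a nearest earlier point. The
$q=l-k$ points $\sigma_k,\dots,\sigma_{l-1}$ are distinct, and
replacing $\sigma_k$ by $\sigma_l$ does not alter their cyclic
order. The permutation
\[
\sigma_k\mapsto\sigma_{k+1}\mapsto\dots\mapsto\sigma_{l-1}\mapsto\sigma_k
\]
therefore preserves cyclic order. If the points are numbered round
the circle it acts by adding some $m$ modulo $q$, and $m$ is prime
to $q$ because there is only one cycle. The points lying in the arc
$[\sigma_*,\infty]$ are consecutive. Hence
$s=(s(\sigma_k),\dots,s(\sigma_{l-1}))$ is a cyclic shift of a
rectangular word, and a cyclic shift does not change $\rho_s$.

The matrix $X=\rho^{-q}T_s$ is a contraction for $N$, and
$Xu^{(k)}=\pm u^{(k)}+O(\eps)$. Every limit point of $X$ as
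$\eps\to0$ has an eigenvalue $\pm1$, so $\rad(X)\to1$. Since
$\rho_s/\rho=\rad(X)^{1/q}\geq\rad(X)$, the theorem follows.

\medskip
Far enough from the real axis only periods one and two matter. We
prove this by comparing an optimal sequence with its mirror image.
Cross-ratio inequalities for pairs of optimal sequences were used in
a real setting by Bochi and Rams \cite{BR}.

\begin{lemma}\label{two}
If $y>0$ and $p=|x|+B\leq\min\{y/5,\,y^3/14\}$ then
\[
\rho(\lam)=\max\{\rho_{(+)}(\lam),\rho_{(-)}(\lam),\rho_{(+,-)}(\lam)\}.
\]
\end{lemma}

\Proof For $s\in\{\pm1\}^\Z$ put $w_n=y-i(x+Bs_n)$. Conjugation by
${\rm diag}(1,-i)$ takes $T(\lam+Bs_n)$ to $iP_n$, where
\[
P_n=\begin{pmatrix}w_n&1\\1&0\end{pmatrix}.
\]
We work with these symmetric matrices, and let $N$ satisfy
(\ref{bar}) for them. The maps $m\mapsto1/(w_n+m)$ preserve the
right half-plane, and the composition of any two sends it into a
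fixed compact subset. The continued fractions
\[
m_n^-=1/(w_{n-1}+m_{n-1}^-),\qquad m_n^+=1/(w_{n+1}+m_{n+1}^+)
\]
therefore converge uniformly, and are continuous in $s$. Put
\[
R_n=(w_n+m_n^-+m_n^+)^{-1},\qquad\zeta_n=R_n(m_n^--m_n^+),\qquad\tau=p/y.
\]
The sector $|\Im z|\leq\tau\,\Re z$ contains every $w_n$ and is
preserved by sums and reciprocals, so it contains $R_n$.

Introduce the column $u_n=(1,m_n^-)$ and the row
$\ell_n=(w_n+m_n^+,1)$. Then $P_nu_n$ is a multiple of $u_{n+1}$,
$\ell_{n+1}P_n$ is a multiple of $\ell_n$, and $\ell_nu_n=1/R_n$.
The continuous function
\[
\phi(s)=\log N(P_0u_0)-\log N(u_0)
\]
is at most $\log\rho$. If $s$ is periodic then $u_0$ is the dominant
eigenvector of the product over a period, so the mean of $\phi$
along the orbit is $\log\rho_s$. Reversing a word transposes this
product and does not change $\rho_s$. By the Berger-Wang theorem and
weak compactness there is thus a probability measure, invariant
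under shifts and under $s_n\mapsto s_{-n}$, for which $\phi$ has
mean $\log\rho$. On its support $\Lambda$ we have $\phi=\log\rho$.

Let $s\in\Lambda$ and $\Pi_n=P_{n-1}\cdots P_0$, so that
$N(\Pi_nu_0)=\rho^nN(u_0)$. Any $u\in\C^2$ may be written as
$R_0(\ell_0u)u_0+u'$ with $\ell_0u'=0$. The vector $\Pi_nu'$ lies in
the kernel of $\ell_n$, which is uniformly transverse to $u_n$, and
$|\det\Pi_n|=1$. Hence $N(\Pi_nu')=O(\rho^{-n})$. As
$\rho\geq\rho_{(+)}>1$ we obtain
\[
N(u)\geq\lim_{n\to\infty}\rho^{-n}N(\Pi_nu)=|R_0\ell_0u|\,N(u_0).
\]
For $u=\tilde u_0=(1,m_0^+)$ this reads
$N(\tilde u_0)\geq|1-\zeta_0|N(u_0)$. The same inequality for the
reflected sequence is $N(u_0)\geq|1+\zeta_0|N(\tilde u_0)$. Thus
$|1-\zeta_0^2|\leq1$, so $\Re(\zeta_0^2)\geq0$. By shift invariance
\begin{equation}
|\Im\zeta_n|\leq|\Re\zeta_n|\qquad(s\in\Lambda,\ n\in\Z).\label{cone}
\end{equation}

We next derive an equation for $\zeta_n$. The definitions give
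\[
b_n:=\frac{m_n^+m_{n+1}^-}{1+m_n^+m_{n+1}^-}=R_nm_n^+=R_{n+1}m_{n+1}^-,
\]
from which
\[
\zeta_n=b_{n-1}-b_n,\qquad w_nR_n=1-b_{n-1}-b_n,\qquad
R_nR_{n+1}=b_n(1-b_n).
\]
Subtracting consecutive cases of the last identity gives
$R_{n+1}-R_{n-1}=-w_n\zeta_n$, while the middle one gives
$w_{n+1}R_{n+1}-w_{n-1}R_{n-1}=\zeta_{n-1}+2\zeta_n+\zeta_{n+1}$.
Therefore
\begin{equation}
\zeta_{n-1}+(2+w_nw_{n+1})\zeta_n+\zeta_{n+1}=(w_{n+1}-w_{n-1})R_{n-1}.
\label{zeta}
\end{equation}
Choose $s\in\Lambda$ and $n$ at which $|\Re\zeta_n|$ takes its
largest value $Z$, and put $z=w_nw_{n+1}$. Since $w_{n+1}-w_{n-1}$
is purely imaginary, the real part of (\ref{zeta}) is in modulus at
most $\tau$ times the imaginary part. Using (\ref{cone}) on the left
hand side we find that
\[
(\Re z-|\Im z|)Z\leq\tau(4+\Re z+|\Im z|)Z .
\]
But $\Re z\geq(1-\tau^2)y^2$ and $|\Im z|\leq2\tau y^2$, so
\[
(1-\tau)\Re z-(1+\tau)|\Im z|\geq(1-3\tau-3\tau^2+\tau^3)y^2
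\geq0.288\,y^2>4\tau,
\]
because $\tau\leq1/5$ and $\tau\leq y^2/14$. Hence $Z=0$. It now
follows from (\ref{cone}) and (\ref{zeta}) that every $s\in\Lambda$
has period one or two, and $\rho=\rho_s$ for such an $s$.

\begin{theorem}\label{closed}
If $B\leq\frac13\sinh g\tanh^4g$ then
\[
\Gamma=\bigl\{\lam:\ \lam+B\in I,\ \ \lam-B\in I,\ \
\sqrt{\lam^2-B^2}\in I\bigr\}.
\]
\end{theorem}

\Proof Since $\tr T_{(+,-)}=\lam^2-B^2-2$, the set on the right is
$I_{(+)}\cap I_{(-)}\cap I_{(+,-)}$, which contains $\Gamma$. Let
$\lam$ belong to it. We may assume that $x,y\geq0$, and we put
$p=x+B$. As $\lam\in C+M$, Theorem \ref{main} shows that it is
enough to prove either that $\lam\notin\Spec(H)$ or that
$\rho(\lam)<\rme^g$.

Suppose that $x\geq B/\sinh^2g$. Then $c=p/\cosh^2g$ satisfies
$c\leq x$, and minimizing a quadratic in $\cos\theta$ gives
$\dist(c,E)^2\geq(4-c^2)\sinh^2g$. The condition $\lam+B\in I$
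states that $y^2+p^2\tanh^2g<4\sinh^2g$, so
\[
|\lam\pm B-c|^2\leq p^2\tanh^4g+y^2<(4-c^2)\sinh^2g .
\]
Hence $\lam\notin\Spec(H)$ by Lemma \ref{disc}.

In the remaining case
$p<B\coth^2g\leq\frac13\min\{\sinh g,\sinh^3g\}$. If
$p^2+y^2<4\sinh^2g$ we use Lemma \ref{disc} with $c=0$. Otherwise
$y>1.9\sinh g$, so Lemma \ref{two} applies and gives
$\rho(\lam)<\rme^g$.

\section{The Critical Disorder}

The function $\rho$ is non-decreasing and upper semicontinuous in
$B$. By Lemma \ref{vert} and Theorem \ref{rect}, the spectrum
therefore has a hole if and only if $B<B_c(g)$, where
\begin{equation}
B_c(g)=\sup\Bigl\{B:\ \inf_{x\in\R}\ \sup_{s\ {\rm rectangular}}
\rho_s(x)<\rme^g\Bigr\}.\label{Bc}
\end{equation}
For $B\geq B_c(g)$ we have $\Spec(H)=\conv(E)+M$. Lower bounds on
$B_c$ come from the following lemma, which is an instance of the
invariant polytope method \cite{GP}.

\begin{lemma}\label{hex}
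Let $\gamma>0$, $\tau\geq0$, $\eps=\rme^{-2\gamma}$ and
$\alpha=(1-\eps)\rme^\tau$. Suppose that
\begin{equation}
\sinh(\gamma+\tau)\leq\cosh\gamma,\qquad
\alpha^2-\eps\alpha+1-\eps\geq0.\label{hyp}
\end{equation}
If $B=2\sinh\gamma\cosh\tau$ and $x=2\sinh\gamma\sinh\tau$ then
$\rho(x)=\rme^\gamma$.
\end{lemma}

\Proof Put $\beta=(1-\eps)\rme^{-\tau}$, $X=\rme^{-\gamma}T(x+B)$
and $Y=-\rme^{-\gamma}T(x-B)$. Then $\tr X=\alpha$, $\tr Y=\beta$,
$\det X=\det Y=\eps$ and $\tr YX=1+\eps^2$. Hence there is a real
$v_1\neq0$ with $YXv_1=v_1$, and $\rho(x)\geq\rme^\gamma$. Put
$v_2=Xv_1$ and $v_3=Xv_2$. The vectors $v_1,v_2$ are independent,
since $X$ and $Y$ have no common eigenvector. It suffices to prove
that $X$ and $Y$ map $K=\conv\{\pm v_1,\pm v_2,\pm v_3\}$ into
itself.

We have $Yv_2=v_1$, and the Cayley-Hamilton theorem gives
\[
v_3=\alpha v_2-\eps v_1,\qquad Yv_1=\beta v_1-\eps v_2,\qquad
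Yv_3=(\alpha-\eps\beta)v_1+\eps^2v_2 .
\]
Now $\beta+\eps\leq1$, and the first condition in (\ref{hyp}) gives
$0\leq\alpha-\eps\beta\leq1-\eps^2$. So $Yv_1$ and $Yv_3$ lie in
$K$. Finally
\[
Xv_3=-\eps\alpha v_1+(\alpha^2-\eps)v_2
=-(\eps^2/\alpha)v_1+(\alpha-\eps/\alpha)v_3 .
\]
If $\alpha^2\leq\eps$, the moduli of the coefficients in the first
expression have sum at most $1$ by (\ref{hyp}). If
$\alpha^2\geq\eps$, those in the second have sum
$\alpha-\eps\rme^{-\tau}\leq\alpha-\eps\beta\leq1$. Thus $Xv_3\in K$.

\medskip
Upper bounds come from the alternating word $s=(+,-,\dots,-,+)$ of
odd length $L$. If $\gamma\in\C$ satisfies $4\sinh^2\gamma=B^2-x^2$
then $\Delta_L=(-1)^{(L-1)/2}\,\tr T_s$ is given by
\begin{equation}
\Delta_L=B\frac{\cosh L\gamma}{\cosh\gamma}
+x\frac{\sinh L\gamma}{\sinh\gamma}.\label{DL}
\end{equation}
Indeed both sides obey
$\Delta_{L+2}=2\cosh(2\gamma)\Delta_L-\Delta_{L-2}$ with
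$\Delta_{\pm1}=B\pm x$. We define
\[
B_*(g)=\sinh2g\,\Bigl(\sqrt{1+\cosh^2g}-\sinh g\Bigr).
\]

\begin{theorem}\label{crit}
For every $g>0$ one has
\[
2\sinh g<B_c(g)\leq\cosh2g/\cosh g ,
\]
and if $2\sinh g\leq B<B_c(g)$ then the spectrum has at least two
holes. If $g\geq1/10$ then $B_c(g)\geq B_*(g)$, and for all large
enough $g$
\[
0\leq B_c(g)-B_*(g)\leq\exp(-\rme^{2g}).
\]
\end{theorem}

\Proof Both inequalities (\ref{hyp}) are strict at $\tau=0$, where
the second reads $2(1-\eps)^2>0$. So there is $\tau>0$ for which
they hold for all $\gamma$ near $g$. Letting $\gamma$ increase to
$g$ in Lemma \ref{hex} gives
$B_c(g)\geq2\sinh g\cosh\tau>2\sinh g$. If $\gamma\geq0.095$ then
$\eps^2<4(1-\eps)$ and the second inequality holds for all $\alpha$.
We may then take $\sinh(\gamma+\tau)=\cosh\gamma$, for which
$2\sinh\gamma\cosh\tau=B_*(\gamma)$. Hence $B_c(g)\geq B_*(g)$ for
$g\geq1/10$.

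If $\Gamma$ is not empty it contains a real $x\geq0$. Applying
(\ref{trace}) to $(+)$ and $(+,-)$ gives
\begin{equation}
x+B<2\cosh g,\qquad B^2-x^2<4\sinh^2g.\label{nec}
\end{equation}
Eliminating $x$ we obtain $B<\cosh2g/\cosh g$. If $B\geq2\sinh g$
then (\ref{nec}) also shows that $0\notin\Gamma$, so by symmetry
there are at least two holes.

Now let $g$ be large, and suppose that $B=B_*(g)+\delta$ with
$\delta\geq0$ and that $0\leq x\in\Gamma$. By (\ref{nec}),
$x<2\rme^{-g}$ and $B^2-x^2=4\sinh^2\gamma$, where $\gamma=g-\eta$,
$\eta>0$ and $\eta=o(1)$ as $g\to\infty$. Define $x_*>0$ by
$B_*^2-x_*^2=4\sinh^2g$. Then
\[
x^2-x_*^2=B^2-B_*^2+4\sinh(g+\gamma)\sinh\eta
\geq\rme^g\delta+\rme^{2g}\eta ,
\]
and so $x-x_*\geq\frac14\rme^g(\rme^g\delta+\rme^{2g}\eta)$. We may
write (\ref{DL}) as
\[
\Delta_L=a_+\rme^{L\gamma}+a_-\rme^{-L\gamma},\qquad
a_\pm=\frac{B}{2\cosh\gamma}\pm\frac{x}{2\sinh\gamma}=1+o(1).
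\]
The definition of $B_*$ gives $B_*/(2\cosh g)+x_*/(2\sinh g)=1$, so
$a_+\geq1+\rme^{-g}(x-x_*)$. Since $a_->0$ and
$\Delta_L<2\cosh Lg$, we deduce that
\[
\tfrac18(\rme^g\delta+\rme^{2g}\eta)\leq\log a_+<L\eta+\rme^{-2Lg}.
\]
Taking $L$ to be the largest odd integer not exceeding $\rme^{2g}/8$
yields $\delta<8\rme^{-g-2Lg}\leq\exp(-\rme^{2g})$.

\begin{example}
If $\rme^g=2$ then (C2) predicts that the last hole closes at
$B=1.5$. Theorem \ref{crit} gives $1.595<B_c(g)\leq1.7$.
\end{example}

We turn to small $g$ and $B$.

\begin{lemma}\label{weak}
Let $x=2\sin\theta$ with $0<\theta<\pi/2$. Then
\begin{equation}
\rho(x)^{2\pi/\theta}\bigl(\rho(x)^2-1\bigr)\geq2B/\pi\label{area}
\end{equation}
for all $B$. If $\theta/\pi$ is irrational then
\begin{equation}
\limsup_{B\to0}B^{-1}\log\rho(x)\leq1/(\pi\cos\theta).\label{upper}
\end{equation}
\end{lemma}

\Proof Put $k=\pi/2-\theta$ and use the Pr\"ufer coordinates
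\[
(u_1,u_2)=\frac{r}{\sin k}\bigl(\sin(\phi+k),\sin\phi\bigr),
\]
for which $r^2=u_1^2-xu_1u_2+u_2^2$ and
$du_1du_2=r\,dr\,d\phi/\sin k$. The matrix $T(x)$ adds $k$ to
$\phi$, and $T(x+v)$ is $T(x)$ followed by the shear
$(u_1,u_2)\mapsto(u_1+vu_2,u_2)$. This shear changes $\phi$ by
$O(v)$ and multiplies $r^2$ by $1+v\sin2\phi/\sin k+O(v^2)$. For
each fixed $L$ we therefore have
\[
L\log\rho\leq\frac{B}{2\sin k}\max_\phi\sum_{n=1}^L|\sin2(\phi+nk)|+O(B^2).
\]
If $k/\pi$ is irrational the sum is asymptotic to $2L/\pi$,
uniformly in $\phi$, and (\ref{upper}) follows.

To prove (\ref{area}) let $K$ be the unit ball of a norm on $\R^2$
satisfying (\ref{bar}), let $|K|$ be its area, and put
$a=\max_K|u_1|$. By convexity $T(x+v)K\subseteq\rho K$ for
$|v|\leq B$. The set $T(x)K$ has area $|K|$ and its second
coordinate ranges over $[-a,a]$. Taking the union of its shears
lengthens the chord at height $t$ by $2B|t|$. Hence
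\[
(\rho^2-1)|K|\geq2Ba^2 .
\]
If $u\in K$ and $0\leq j\leq\pi/(2\theta)$ then the first coordinate
of $T(x)^{2j}u$ has modulus at most $\rho^{\pi/\theta}a$, that is
\[
r|\sin(\phi+k-2j\theta)|\leq R:=\rho^{\pi/\theta}a\cos\theta .
\]
In the plane with polar coordinates $(r,\phi)$ these inequalities
define a polygon circumscribed about the circle of radius $R$. Its
exterior angles $\delta_i$ are at most $2\theta$, so its area is
$R^2\sum\tan(\delta_i/2)\leq\pi R^2\theta^{-1}\tan\theta$. Thus
$|K|\leq\pi\rho^{2\pi/\theta}a^2$, and (\ref{area}) follows.

\begin{theorem}\label{pi}
One has $B_c(g)/g\to\pi$ as $g\to0$.
\end{theorem}

\Proof It is enough to prove that
$B^{-1}\inf_{x\in\R}\log\rho(x)\to1/\pi$ as $B\to0$. The upper bound
follows from (\ref{upper}) on letting $\theta\to0$. If the lower
bound fails, there is a sequence of pairs $(B,x)$ with $x\geq0$,
$B\to0$ and $B^{-1}\log\rho(x)\to c<1/\pi$. We may suppose that
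$B/x\to\xi\in[0,\infty]$. Eventually $x<2$, because otherwise
(\ref{trace}) gives $2\cosh\log\rho\geq2+B$.

If $\xi=0$ then $\rho^{2\pi/\theta}\to1$ in (\ref{area}), which
gives $c\geq1/\pi$. If $\xi=\infty$ then (\ref{trace}) for the word
$(+,-)$ gives $c\geq1/2$. In the remaining case choose odd $L$ with
$Lx\to\pi$. In (\ref{DL}) we then have
$(L\gamma)^2\to z^2=\pi^2(\xi^2-1)/4$. The product formulae for
$\sinh$ and for $\pi/2$ give
\[
\tfrac12\Delta_L\to\frac{\pi\sinh z}{2z}=\prod_{j\geq1}(1+\alpha_j\xi^2),
\qquad\alpha_j=\frac1{4j^2-1}.
\]
We compare this with $\cosh\xi=\prod(1+\beta_j\xi^2)$, where
$\beta_j=4\pi^{-2}(2j-1)^{-2}$. One has
$\sum\alpha_j=\sum\beta_j=1/2$, and $\alpha_j>\beta_j$ for $j\geq2$.
The concave function $F(t)=\log(1+t\xi^2)$ therefore satisfies
\[
F(\alpha_j)-F(\beta_j)\geq F'(\alpha_j)(\alpha_j-\beta_j)
\geq F'(\alpha_1)(\alpha_j-\beta_j)
\]
for every $j$, and summing gives $\lim\frac12\Delta_L\geq\cosh\xi$.
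Since $L\log\rho\to c\pi\xi$, (\ref{trace}) implies that
$c\geq1/\pi$. In each case we have a contradiction.

\begin{theorem}\label{many}
For every $n$ there is $c>1/\pi$ such that if $g=cB$ and $B$ is
small enough, then the spectrum has at least $n$ holes.
\end{theorem}

\Proof Fix a small $\theta_0>0$ and put $c=1/(\pi\cos\theta_0)$. If
$0<\theta<\theta_0$ and $\theta/\pi$ is irrational, then
$2\sin\theta\in\Gamma$ for all small $B$ by (\ref{upper}).

Let $L$ be odd and suppose that $\theta_L=\pi/(2L)$ lies in
$(0.9\,\theta_0,\theta_0)$. Put
\[
\vartheta=\theta_L-\frac{B}{2L\cos\theta_L},\qquad
x_L=(B^2+4\sin^2\vartheta)^{1/2},
\]
so that $x_L\to2\sin\theta_L$ as $B\to0$. At $x=x_L$ we may take
$\gamma=i\vartheta$ in (\ref{DL}), and expanding in $B$ gives
\[
\Delta_L=2+\frac{B^2}{\sin^22\theta_L}+O(B^3),\qquad
2\cosh Lg=2+L^2c^2B^2+O(B^4).
\]
If $\theta_0$ is small enough then
\[
\frac{\pi}{L\sin2\theta_L}=\frac{2\theta_L}{\sin2\theta_L}
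\geq1+\tfrac23\theta_L^2>1+0.54\,\theta_0^2>\pi c .
\]
Thus $\Delta_L>2\cosh Lg$ and $x_L\notin\Gamma$ for all small $B$.
The number of admissible $L$ tends to infinity as $\theta_0\to0$.
Between consecutive points $2\sin\theta_L$ we fix one point of the
kind described in the first paragraph. For small $B$ these lie in
different components of $\Gamma\cap\R$, and we apply Lemma
\ref{vert}.

\begin{note}
For a fixed finite set of words, the number of components of
$\R\cap\bigcap_sI_s$ is bounded in terms of the lengths of the
words. Theorem \ref{many} therefore shows that no formula of the
type in Theorem \ref{closed} can hold for all $g$ and $B$.
\end{note}

\section{Higher Dimensions}

If $d\geq2$ then the bound (\ref{lens}) is exact. The reason is that
$G$ is then a union of discs centred on the imaginary axis, which
the interior of a single ellipse $E$ is not.

\begin{theorem}\label{high}
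If $d\geq2$ then almost surely
\[
\Spec(H)=(C+M)\setminus\bigl\{(G+B)\cap(G-B)\bigr\},
\]
where $G$ is given by (\ref{G}). Moreover
\[
\|(H-\lam)^{-1}\|=\dist(\lam,\Spec(H))^{-1}
\]
for every $\lam\notin\Spec(H)$.
\end{theorem}

\Proof Put $c_j=\cosh g_j$ and
\[
\kappa(\sigma)=2\sqrt{c_1^2-\sigma^2}-2\sum_{j\geq2}\sqrt{c_j^2-\sigma^2}
\qquad(-1\leq\sigma\leq1).
\]
By (\ref{G}), a point $z$ lies in $G$ if and only if
\[
|\Re z|\sqrt{1-\sigma^2}+\sigma\,\Im z<\kappa(\sigma)
\]
for all $\sigma$. The second derivative of $\sqrt{c^2-\sigma^2}$
with respect to $\sigma$ is $-c^2(c^2-\sigma^2)^{-3/2}$, which is
negative and increases with $c\geq1$. Since $d\geq2$ and
$c_1\geq c_2$, it follows that $\kappa$ is convex.

Let $\lam\in\Gamma_0=(G+B)\cap(G-B)$, and put
$D=\dist(\lam,\partial\Gamma_0)$ and $p=|x|+B$. The open disc with
centre $p+iy$ and radius $D$ lies in $G$, so
\[
p\sqrt{1-\sigma^2}+y\sigma+D\leq\kappa(\sigma).
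\]
The left hand side is concave and the right hand side is convex, so
they are separated by an affine function $R+t\sigma$. The inequality
$R+t\sigma\leq\kappa(\sigma)$ shows that the open disc with centre
$it$ and radius $R$ lies in $G$, whence $\dist(it,S)\geq R$. The
other inequality states that
$p\sqrt{1-\sigma^2}+(y-t)\sigma\leq R-D$ for all $\sigma$, whence
\[
|\lam\pm B-it|\leq|p+i(y-t)|\leq R-D .
\]
By Lemma \ref{disc}, $\lam\notin\Spec(H)$ and
$\|(H-\lam)^{-1}\|\leq1/D$. Theorem \ref{main} and (\ref{lens}) now
imply that $\Gamma=\Gamma_0$. Hence
$\partial\Gamma_0\subseteq\Spec(H)$ and $D=\dist(\lam,\Spec(H))$,
which proves the formula for the resolvent norm in $\Gamma$. Outside
$C+M$ it is Theorem \ref{outer}.

\begin{corollary}
If $d\geq2$ then the spectrum has at most one hole, which is convex.
It is present if and only if
\[
B<2\cosh g_1-2\sum_{j\geq2}\cosh g_j .
\]
If $M=[-B,B]$ then $\Spec(H)=\Spec(A)+M$ for every $B$.
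\end{corollary}

\Proof The set $\Gamma$ is convex and symmetric, so it is non-empty
if and only if it contains $0$, that is if and only if $B\in G$.
Since $\kappa$ is even and convex, this is equivalent to
$B<\kappa(0)$. Now let $M=[-B,B]$. If $\lam$ lies in $C+M$ but not
in $S+M$, then the segment $\lam-M$ meets $C$ and misses $S$. By
Lemma \ref{geom} it lies in $G$, so $\lam\in\Gamma$. The reverse
inclusion is Lemma \ref{limit}.

\begin{example}
Let $d=2$ and $g_1=g_2$. Then $G$ is empty and $S=2\,\conv(E)$, so
$\Spec(H)=2\,\conv(E)+M$ for every compact $M\subseteq\R$.
\end{example}

\section{Conclusions}

In two or more dimensions the spectrum and pseudospectra of the
non-self-adjoint Anderson model are now completely known. The
resolvent norm is that of a normal operator with the same spectrum,
and if $M$ is an interval then the formula $\Spec(A)+M$, familiar
from the self-adjoint model \cite{KS}, remains valid.

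In one dimension Theorem \ref{main} is exact for all parameters. It
is in closed form if $B\leq\frac13\sinh g\tanh^4g$ or
$B\geq B_c(g)$. Between these values we have reduced the real points
of the holes, and hence their existence and number, to rectangular
words, but in general the non-real points are only given through the
joint spectral radius (\ref{rho}). We do not know whether Theorem
\ref{rect} extends to all complex $\lam$. Nor do we have an
elementary expression for the quantity (\ref{Bc}), beyond the bounds
and asymptotics of Theorems \ref{crit} and \ref{pi}.

\begin{thebibliography}{99}
\bibitem{Bar} N E Barabanov: Lyapunov indicator of discrete
inclusions I. Autom. Remote Control 49 (1988) 152-157.

\bibitem{BW} M A Berger and Y Wang: Bounded semigroups of matrices.
Linear Algebra Appl. 166 (1992) 21-27.

\bibitem{BR} J Bochi and M Rams: The entropy of Lyapunov-optimizing
measures of some matrix cocycles. arXiv:1312.6718.

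\bibitem{CWL} S N Chandler-Wilde and M Lindner: Coburn's lemma and
the finite section method for random Jacobi operators.
arXiv:1505.05188.

\bibitem{Dat} R Datko: Uniform asymptotic stability of evolutionary
processes in a Banach space. SIAM J. Math. Anal. 3 (1972) 428-445.

\bibitem{D1} E B Davies: Spectral properties of random
non-self-adjoint matrices and operators. Proc. Roy. Soc. London A
457 (2001) 191-206.

\bibitem{D2} E B Davies: Spectral theory of pseudo-ergodic
operators. Commun. Math. Phys. 216 (2001) 687-704.

\bibitem{GK} I Ya Goldsheid and B A Khoruzhenko: Distribution of
eigenvalues in non-Hermitian Anderson models. Phys. Rev. Lett. 80
(1998) 2897-2900.

\bibitem{GP} N Guglielmi and V Protasov: Exact computation of joint
spectral characteristics of linear operators. Found. Comput. Math.
13 (2013) 37-97.

\bibitem{Hag} R Hagger: On the spectrum and numerical range of
tridiagonal random operators. J. Spectr. Theory 6 (2016) 215-266.

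\bibitem{HN} N Hatano and D R Nelson: Localization transitions in
non-Hermitian quantum mechanics. Phys. Rev. Lett. 77 (1996) 570-573.

\bibitem{Koz} V Kozyakin: Structure of extremal trajectories of
discrete linear systems and the finiteness conjecture. Autom. Remote
Control 68 (2007) 174-209. See also arXiv:2112.00391.

\bibitem{KS} H Kunz and B Souillard: Sur le spectre des op\'erateurs
aux diff\'erences finies al\'eatoires. Commun. Math. Phys. 78 (1980)
201-246.

\bibitem{Mar} C Martinez: Spectral estimates for the one-dimensional
non-self-adjoint Anderson model. J. Operator Theory 56 (2006) 59-88.

\bibitem{TCE} L N Trefethen, M Contedini and M Embree: Spectra,
pseudospectra, and localization for random bidiagonal matrices.
Comm. Pure Appl. Math. 54 (2001) 595-623.

\bibitem{WWYZ} X Wang, Z Wang, J You and Q Zhou: Spectrum of
Hatano-Nelson model with strictly ergodic potentials.
arXiv:2311.09899.

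\bibitem{Wir} F Wirth: The generalized spectral radius and extremal
norms. Linear Algebra Appl. 342 (2002) 17-40.
\end{thebibliography}
\end{document}
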